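\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\xe}{(\tfrac{x}{\varepsilon})}
\newcommand{\proof}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf A duality approach for the motion of motor proteins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirrahimi and Souganidis proved that, for a two-state Fokker-Planck model of motor proteins in a periodic environment, an initially concentrated mass travels with constant velocity in the limit of small period. We give a short proof of this theorem. One application of the maximum principle produces a linear corrector together with the velocity, and one test function then yields the limit. The proof uses no Hamilton-Jacobi equation, principal eigenfunction, invariant measure or stochastic process. It also gives a rate of convergence and applies to any initial distribution of the mass.
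\end{abstract}

\noindent{\bf AMS Class. No:} 35B25, 35B27, 35Q84, 92C05

\section{Introduction}

We are concerned with the limit $\e\to0$ in the system
\begin{equation}\label{eq:model}
\left\{\begin{array}{l}
n^1_{\e,t}-\e\Delta n^1_\e-\mathrm{div}_x\big(n^1_\e D_y\psi\xe\big)+\frac1\e\nu^1\xe n^1_\e=\frac1\e\nu^2\xe n^2_\e\\[2mm]
n^2_{\e,t}-\e\Delta n^2_\e+\frac1\e\nu^2\xe n^2_\e=\frac1\e\nu^1\xe n^1_\e
\end{array}\right.
\quad\text{in }\R^d\times(0,\infty).
\end{equation}

This is a basic model of intracellular transport (see \cite{JAP}). The unknowns are the densities of the two conformations of a motor protein. In the first one the molecules feel the potential $\psi$ of a filament, in the second they diffuse freely, and they leave conformation $i$ at the rate $\nu^i$. The mean velocity for large times of such models was studied in \cite{CM,BDK}, and the concentration of the stationary solutions in \cite{PS}.

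Our assumptions are those of Mirrahimi and Souganidis \cite{MS}. For the coefficients we require that
\begin{equation}\label{as:coef}
\psi,\nu^1,\nu^2\ \text{ are smooth and $1$-periodic, with }\ \nu^1,\nu^2>0.
\end{equation}
For the initial data we require, with $\rho_\e=n^1_\e+n^2_\e$ and for $i=1,2$, that
\begin{equation}\label{as:pos}
n^i_\e(\cdot,0)>0\ \text{ in }\R^d,
\end{equation}
\begin{equation}\label{as:mass}
I^0_\e=\int_{\R^d}\rho_\e(x,0)\,dx\to I_0>0\ \text{ as }\e\to0,
\end{equation}
\begin{equation}\label{as:conc}
\lim_{\e\to0}\e\ln n^i_\e(\cdot,0)=-\infty\ \text{ locally uniformly in }\R^d\setminus\{0\},\qquad
\limsup_{y\to0,\ \e\to0}\e\ln n^i_\e(y,0)\le0,
\end{equation}
and, for some $A>0$ and $B\in\R$,
\begin{equation}\label{as:tail}
n^i_\e(x,0)\le e^{(B-A|x|)/\e}\ \text{ in }\R^d.
\end{equation}

We write $\delta$ for the Dirac mass at $0$. The main theorem of \cite{MS} (Theorem 1.1 there) is

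\begin{theorem}\label{thm:trans}
Assume \eqref{as:coef}--\eqref{as:tail}. There is a vector $\bar v\in\R^d$, depending only on $\psi,\nu^1,\nu^2$, such that, as $\e\to0$,
\begin{equation}\label{eq:conc}
n^1_\e(x,t)+n^2_\e(x,t)\rightharpoonup I_0\,\delta(x-t\bar v)
\end{equation}
in the sense of measures, both on $\R^d$ for each $t\ge0$ and on $\R^d\times[0,\infty)$.
\end{theorem}

The proof in \cite{MS} goes through the functions $-\e\ln n^i_\e$ and a limiting Hamilton-Jacobi equation, and it expresses $\bar v$ in terms of the effective Hamiltonian $\overline H$, whose definition is recalled in Section~\ref{sec:ham}. We work instead with the linear system itself. Theorem~\ref{thm:trans} follows from the first part of the next result, and the second part recovers the formula of \cite{MS} for the velocity.

\begin{theorem}\label{thm:rate}
Assume \eqref{as:coef}. There exist $\bar v\in\R^d$ and $C>0$, depending only on $\psi,\nu^1,\nu^2$, with the following properties.

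(i) If the initial data are nonnegative and have finite mass $I^0_\e$, then, for all $\e\in(0,1]$, $t\ge0$ and $\vp\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:rate}
\Big|\int_{\R^d}\vp(x-t\bar v)\rho_\e(x,t)\,dx-\int_{\R^d}\vp(x)\rho_\e(x,0)\,dx\Big|
\le C\e I^0_\e\big(\|D\vp\|_\infty+t\|D^2\vp\|_\infty\big).
\end{equation}

(ii) $\bar v=D\overline H(0)$.
\end{theorem}

The idea is to correct the moving coordinate $x-t\bar v$ by a term of size $\e$ so that it solves the adjoint system exactly. A smooth function of the corrected coordinate then solves the adjoint system up to an error of size $\e$, and so its integral against $n_\e$ is almost conserved.

Correctors and corrected coordinates are classical in the study of periodic diffusions \cite{BLP,Bh,Ko}, as are oscillating test functions built from the adjoint problem \cite{MT}. The closest earlier work is that of Pahlajani \cite{Pa}, who uses the same corrector as we do to prove a central limit theorem for switching diffusions. Allaire and Hutridurga \cite{AH} homogenized cooperative systems in the parabolic scaling, and Peletier and Schlottke \cite{PeS} extended the results of \cite{MS} by means of large deviations.

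Solutions of \eqref{eq:model} are understood, as usual, to be classical for $t>0$, continuous up to $t=0$ and bounded on each strip $\R^d\times[0,T]$, with a bound that may depend on $\e$. The solutions considered in \cite{MS} are of this kind. We always take $\e\le1$, and $C$ stands for various constants independent of $\e$. The index $i$ is $1$ or $2$, and $j=3-i$ is the other index. Finally $\T^d=\R^d/\mathbb Z^d$ and
$$b^1=-D_y\psi,\qquad b^2=0.$$
The proofs of the two theorems use only that $b^1$ and $b^2$ are smooth and periodic, so they also cover the model with two potentials.

The proof of Theorem~\ref{thm:trans} occupies Sections~\ref{sec:cell}--\ref{sec:proof}. We construct the corrector in Section~\ref{sec:cell}, check positivity and conservation of mass in Section~\ref{sec:prel}, and conclude in Section~\ref{sec:proof}. The velocity is identified in Section~\ref{sec:ham}, and Section~\ref{sec:comp} compares the argument with the earlier ones. The Hamilton-Jacobi limit, which is the intermediate result of \cite{MS}, is not needed here. For completeness we give a brief proof of it in the Appendix.

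\section{The cell problem}\label{sec:cell}

For a pair $u=(u^1,u^2)$ of functions of $y$ let
\begin{equation}\label{eq:L}
(Lu)^i=\Delta u^i+b^i\cdot Du^i+\nu^i(u^j-u^i).
\end{equation}
On $\R^d$-valued functions $L$ acts coordinate by coordinate. We have:

\begin{lemma}\label{lem:cell}
There exist $\bar v\in\R^d$ and smooth $1$-periodic maps $\chi^1,\chi^2:\R^d\to\R^d$ such that
\begin{equation}\label{eq:cell}
(L\chi)^i+b^i=\bar v\quad\text{for }i=1,2.
\end{equation}
\end{lemma}

We use two textbook facts. The first is the Fredholm alternative: a compact perturbation of an isomorphism between Banach spaces is onto if it is one-to-one \cite[Theorem 5.3]{GT}. The second is the strong maximum principle for a single equation: if $b$ and $\nu\ge0$ are bounded, and $w\in C^2(\R^d)$ is nonpositive, vanishes somewhere and satisfies $\Delta w+b\cdot Dw-\nu w\ge0$, then $w\equiv0$ \cite[Theorem 3.5]{GT}.

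\medskip
\proof
Define $S:H^2(\T^d)^2\to L^2(\T^d)^2$ by
$$(Su)^i=(Lu)^i-\int_{\T^d}u^1dy.$$
By Fourier series, $\Delta-1$ is an isomorphism from $H^{k+2}(\T^d)$ onto $H^k(\T^d)$ for every $k$, and $S$ differs from it by terms of order at most one. Hence the Fredholm alternative applies to $S$, and $u$ is smooth whenever $Su$ is.

Suppose that $Su=0$. After changing the sign of $u$ we may assume that $c=\int_{\T^d}u^1dy\ge0$. Let $M$ be the largest value taken by $u^1$ or $u^2$, and let it be taken by $u^i$. Then $w=u^i-M\le0$ vanishes somewhere and
$$\Delta w+b^i\cdot Dw-\nu^iw=c+\nu^i(M-u^j)\ge0.$$
Therefore $w\equiv0$, and the two nonnegative terms on the right vanish. Thus $u^1\equiv u^2\equiv M$ and $M=c=0$.

It follows that $S$ is onto. For $k=1,\dots,d$ we solve $S\chi_k=-(b^1_k,b^2_k)$ and set $\bar v_k=\int_{\T^d}\chi^1_k\,dy$. This is \eqref{eq:cell}.
\qed

\section{Some preliminaries}\label{sec:prel}

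The system \eqref{eq:model} reads $n_{\e,t}=L_\e^*n_\e$, where $L^*_\e$ is the formal adjoint of
$$(L_\e u)^i=\e\Delta u^i+b^i\xe\cdot Du^i+\tfrac1\e\nu^i\xe(u^j-u^i).$$
Hence, if $u$ is a smooth pair with compact support in each strip, integration by parts gives
\begin{equation}\label{eq:dual}
\sum_i\int_{\R^d}u^in^i_\e\,dx\,\Big|_0^t=\sum_i\int_0^t\!\!\int_{\R^d}(u_t+L_\e u)^i\,n^i_\e\,dx\,ds.
\end{equation}

The next lemma is standard.

\begin{lemma}\label{lem:mass}
(i) Let $w$ be a continuous pair, classical for $t>0$ and bounded on strips. If $w_t\ge L^*_\e w$ and $w(\cdot,0)\ge0$, then $w\ge0$.

(ii) If $n_\e(\cdot,0)\ge0$, then $n_\e\ge0$ and $\int_{\R^d}\rho_\e(x,t)\,dx=I^0_\e$ for all $t\ge0$.
\end{lemma}

\proof
(i) Let $g=e^{Kt}(1+|x|^2)$ and $\eta>0$. For large $K=K(\e)$, the pair $\tilde w=w+\eta(g,g)$ satisfies $\tilde w_t>L_\e^*\tilde w$. It is positive at $t=0$ and, on each strip, for large $|x|$. At a first zero, say of $\tilde w^i$, we would have $\tilde w^i_t\le0\le(L^*_\e\tilde w)^i$. Hence $\tilde w>0$, and we let $\eta\to0$.

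(ii) The sign follows from (i). For $r\ge1$ the integrable weight $\omega=(1+|x|^2/r^2)^{-d}$ satisfies $|D\omega|+|\Delta\omega|\le C\omega/r$. Since $n_\e$ is bounded on strips, a cutoff and dominated convergence justify \eqref{eq:dual} for $u=(\omega,\omega)$. Thus $m(t)=\int\omega\rho_\e(\cdot,t)\,dx$ satisfies $|m'|\le Cm/r$, so that $e^{-Ct/r}m(0)\le m(t)\le e^{Ct/r}m(0)$. We let $r\to\infty$ and use monotone convergence.
\qed

\section{The transport of the mass -- The proof of Theorem~\ref{thm:trans}}\label{sec:proof}

\noindent{\bf Proof of Theorem~\ref{thm:rate}(i).}
With $\bar v$ and $\chi$ from Lemma~\ref{lem:cell}, set
$$z^i(x,t)=x-t\bar v+\e\chi^i\xe\qquad\text{and}\qquad u^i=\vp(z^i).$$
The cell problem \eqref{eq:cell} says exactly that $z_t+L_\e z=0$. The chain rule therefore leaves only second order terms:
$$(u_t+L_\e u)^i=\e\sum_{k=1}^dD^2\vp(z^i)z^i_{x_k}\cdot z^i_{x_k}
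+\frac1\e\nu^i\xe\Big[\vp(z^j)-\vp(z^i)-D\vp(z^i)\cdot(z^j-z^i)\Big].$$
Since $|z^i_{x_k}|\le C$ and $|z^j-z^i|\le C\e$, Taylor's formula bounds this by $C\e\|D^2\vp\|_\infty$ in absolute value. It follows from \eqref{eq:dual} and Lemma~\ref{lem:mass}(ii) that
$$\bigg|\sum_i\int_{\R^d}u^in^i_\e\,dx\,\Big|_0^t\bigg|\le C\e\,t\,I_\e^0\,\|D^2\vp\|_\infty .$$
To obtain \eqref{eq:rate} we use $|u^i(x,s)-\vp(x-s\bar v)|\le C\e\|D\vp\|_\infty$ at $s=0$ and $s=t$.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:trans}.}
The initial mass in $\{|x|>|B|/A\}$ tends to $0$ by \eqref{as:tail} and dominated convergence. The initial mass in any compact subset of $\R^d\setminus\{0\}$ tends to $0$ by \eqref{as:conc}. In view of \eqref{as:mass}, this gives $\rho_\e(\cdot,0)\rightharpoonup I_0\delta$. Now \eqref{eq:rate} yields, for every $\vp\in C_c^\infty(\R^d)$ and $t\ge0$,
$$\int_{\R^d}\vp(x-t\bar v)\rho_\e(x,t)\,dx\to I_0\,\vp(0).$$
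Because $\rho_\e(\cdot,t)$ is nonnegative and its mass tends to $I_0$, the same holds for every bounded continuous $\vp$. This is \eqref{eq:conc} at each time. The convergence on $\R^d\times[0,\infty)$ follows by dominated convergence in $t$.
\qed

The case of several Dirac masses needs no separate argument. If the masses $I_\e^0$ are bounded and $\rho_\e(\cdot,0)$ converges to any measure $\mu$, then, by \eqref{eq:rate}, $\rho_\e(\cdot,t)$ converges to the translate of $\mu$ by $t\bar v$. This contains \cite[Theorem 6.1]{MS}, which locates the support of the limit, and shows in addition that each Dirac mass keeps its weight.

\section{The velocity and the effective Hamiltonian}\label{sec:ham}

The effective Hamiltonian is defined as a principal eigenvalue. For each $p\in\R^d$ there is a unique number $\overline H(p)$ for which there are pairs $W_p$, $U_p$ of smooth positive functions with
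\begin{equation}\label{eq:eig}
L^*W_p=\overline H(p)W_p,\qquad LU_p=\overline H(p)U_p,\qquad e^{p\cdot y}W_p\ \text{ and }\ e^{-p\cdot y}U_p\ \text{ $1$-periodic}.
\end{equation}
This is the Krein-Rutman theorem for periodic cooperative systems (see \cite[Proposition 5]{AH}). The substitution $W^i_p=\exp(-p\cdot y-\phi^i)$ turns the first equation into the nonlinear cell problem of \cite{MS}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:rate}(ii).}
Let $h^i=p\cdot(y+\chi^i(y))$ and $u^i=e^{h^i}$. By \eqref{eq:cell} we have $(Lh)^i=p\cdot\bar v$, and hence
$$(Lu)^i=(p\cdot\bar v+Q^i)u^i,\qquad\text{where}\quad Q^i=|Dh^i|^2+\nu^i\big(e^{h^j-h^i}-1-(h^j-h^i)\big)\ge0.$$
We multiply by $W^i_p$, sum over $i$ and integrate by parts over the unit cell. The factors $e^{\pm p\cdot y}$ cancel, so there are no boundary terms, and we find
$$\big(\overline H(p)-p\cdot\bar v\big)\sum_i\int_{\T^d}u^iW^i_p\,dy=\sum_i\int_{\T^d}Q^iu^iW^i_p\,dy.$$
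If $|p|\le1$, then $Q^i\le C|p|^2$. If $p\ne0$, then $Q^i\not\equiv0$, because $Dh^i$ has mean $p$. Therefore
\begin{equation}\label{eq:H}
\overline H(0)=0,\qquad \overline H(p)>p\cdot\bar v\ \text{ for }p\neq0,\qquad \overline H(p)\le p\cdot\bar v+C|p|^2\ \text{ for }|p|\le1,
\end{equation}
and in particular $D\overline H(0)=\bar v$.
\qed

\section{A comparison with the earlier proofs}\label{sec:comp}

The proof of Theorem~\ref{thm:trans} in \cite{MS} needs the eigenvalue problems \eqref{eq:eig} for all $p$ and the regularity and strict convexity of $\overline H$. It then uses a Harnack inequality for the system, barriers for $-\e\ln n^i_\e$, half-relaxed limits and the control formula with infinite initial data. The approach of \cite{PeS} also rests on these eigenvalue problems and on viscosity solutions, within the Feng-Kurtz theory. Both approaches measure how small the mass is, on an exponential scale, away from the line $x=t\bar v$. This information is not required for \eqref{eq:conc}.

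In \cite{AH} the positive eigenfunctions of the cell operator and of its adjoint are factored out, and the limit is found by energy estimates and two-scale convergence with drift. That method is designed for the parabolic scaling and for data bounded in $L^2$.

The shortest route to Theorem~\ref{thm:trans} that we can extract from the literature is the martingale decomposition in \cite[Section 3]{Pa}. One first obtains the invariant density from the principal eigenvalue theory of cooperative systems, defines $\bar v$ as the corresponding average of the drift, and solves \eqref{eq:cell} under this compatibility condition. One then constructs the switching diffusion from a Poisson random measure and applies It\^o's formula with jumps. To reach \eqref{eq:conc} it remains to estimate the two resulting martingales and to identify $n_\e/I_\e^0$ with the law of the process.

The identity $z_t+L_\e z=0$ is the analytic form of that decomposition, and the saving in our proof is twofold. Treating $\bar v$ as an unknown in Lemma~\ref{lem:cell}, as is customary for ergodic constants, removes the invariant density and the theory behind its existence, sign and uniqueness. Using $\vp(z)$ directly in \eqref{eq:dual} replaces all of the stochastic analysis by Taylor's formula.

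\appendix
\section{The Hamilton-Jacobi limit}

Nothing in this appendix is used above. Together with Theorem~\ref{thm:rate}(ii), it recovers \cite[Theorem 1.2]{MS}.

Under \eqref{as:pos} we have $n^i_\e>0$, by Lemma~\ref{lem:mass} and the strong maximum principle for a single parabolic equation. Let $R^i_\e=-\e\ln n^i_\e$, and let $\overline R^i(x,t)$ and $\underline R^i(x,t)$ be the upper and lower limits of $R^i_\e(x',t')$ as $(x',t',\e)\to(x,t,0)$.

\begin{theorem}
Assume \eqref{as:coef} and \eqref{as:pos}.

(i) In $\R^d\times(0,\infty)$ we have $\overline R^1=\overline R^2=:\overline R$ and $\underline R^1=\underline R^2=:\underline R$.

(ii) $\overline H$ is $C^1$ and strictly convex, $\overline H(0)=0$ and $\overline H(p)\ge|p|^2-C$. Moreover, $\overline R$ is a viscosity subsolution and $\underline R$ a viscosity supersolution of $R_t+\overline H(DR)=0$ in $\R^d\times(0,\infty)$.

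(iii) If \eqref{as:conc} and \eqref{as:tail} hold, then $\underline R^i(x,0)=\overline R^i(x,0)=+\infty$ for $x\ne0$, and $\underline R^i(0,0)\ge0$.
\end{theorem}

In \cite{MS} the bound \eqref{as:tail} is not repeated in the statement of (iii), but it is used in its proof.

\medskip
\proof
{\bf Step 1:} The properties of $\overline H$.

Fix $p$. The operator $f\mapsto U_p^{-1}(L-\overline H(p))(U_pf)$, with products taken componentwise, is the Doob transform of $L$. It has the form \eqref{eq:L}, with the periodic coefficients $b^i+2D\ln U^i_p$ and $\nu^iU^j_p/U^i_p$. Its effective Hamiltonian at $q$ is $\overline H(p+q)-\overline H(p)$, the adjoint eigenfunction being $U_pW_{p+q}$. Applying \eqref{eq:H} to it, we see that $\overline H$ is differentiable at $p$ and lies strictly above its tangent plane away from $p$. Hence $\overline H$ is strictly convex and, being convex and differentiable, $C^1$.

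Since $b^2=0$, \eqref{eq:eig} gives $\overline H(p)\ge\Delta\ln W^2_p+|D\ln W^2_p|^2-\nu^2$. The field $D\ln W_p^2$ is periodic with mean $-p$, so averaging yields $\overline H(p)\ge|p|^2-\max\nu^2$.

\medskip
\noindent{\bf Step 2:} The proof of (i).

Write the equation for $n_\e^i$ as $P^i_\e n^i_\e=\e^{-1}\nu^j\xe n^j_\e$, with $P_\e^i$ a scalar parabolic operator. Fix $a\in\R$ and $(x_0,t_0)$ with $t_0>0$. Below, $\mathcal O$ is a small cylinder centered at this point, $\zeta\in C^\infty_c(\mathcal O)$ is nonnegative and equal to $1$ near it, and $\e$ is small.

If $\overline R^j(x_0,t_0)<a$, then $n^j_\e\ge e^{-a/\e}$ in $\mathcal O$. Since $P^i_\e\zeta\le C/\e$, the scalar comparison principle gives $n^i_\e\ge C^{-1}\zeta e^{-a/\e}$ in $\mathcal O$. Thus $\overline R^i(x_0,t_0)\le a$.

If $\underline R^j(x_0,t_0)>a$, then $n^j_\e\le e^{-a/\e}$ in $\mathcal O$. Testing the equation for $n_\e^j$ with $\zeta$ gives $\iint\zeta n^i_\e\le Ce^{-a/\e}$. In the variables $(x/\e,t/\e)$, the equation for $n^i_\e$ has bounded coefficients independent of $\e$ and a source at most $Ce^{-a/\e}$. By the scalar local maximum estimate \cite[Chapter VII]{Li}, the supremum of a solution on a unit cylinder is at most a constant times the sum of its $L^1$ norm and the supremum of the source on the doubled cylinder. Hence $n^i_\e\le C\e^{-d-1}e^{-a/\e}$ near $(x_0,t_0)$, and $\underline R^i(x_0,t_0)\ge a$.

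As $a$ and $i$ are arbitrary, (i) follows.

\medskip
\noindent{\bf Step 3:} The viscosity inequalities.

This is the perturbed test function argument of \cite{Ev,MS} in linear form. Let $\vp$ be smooth and let $\underline R-\vp$ have a finite strict local minimum at $(x_0,t_0)$, with $t_0>0$. Set $p=D\vp(x_0,t_0)$ and $V=e^{(p\cdot x-\vp)/\e}W_p\xe$. By \eqref{eq:eig}, near $(x_0,t_0)$,
$$\e(V_t-L^*_\e V)^i=-\big(\vp_t+\overline H(p)+O(|D\vp-p|+\e)\big)V^i.$$
Since $-\e\ln(n^i_\e/V^i)=R^i_\e-\vp+O(\e)$, along a sequence $\e\to0$ the function $\max_i n^i_\e/V^i$ has local maxima $\kappa_\e>0$ at points converging to $(x_0,t_0)$. The pair $\kappa_\e V-n_\e$ is nonnegative near such a point and one of its components, say the $i$-th, vanishes there. Hence $(V_t-L^*_\e V)^i\le0$ at that point, and in the limit $\vp_t(x_0,t_0)+\overline H(p)\ge0$. For $\overline R$ one uses local minima of $\min_i n^i_\e/V^i$, and the inequalities are reversed.

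\medskip
\noindent{\bf Step 4:} The proof of (iii).

Let $a>0$ and $\xi\in C^\infty_c(\R^d\setminus\{0\})$. For small $\e$ we have $R^i_\e(\cdot,0)\ge\xi-a$ in $\R^d$. Indeed, this follows near $0$ from the second part of \eqref{as:conc}, near infinity from \eqref{as:tail}, and in between from the first part of \eqref{as:conc}. If $g=e^{(a-\xi+Kt)/\e}$, with $K$ large and independent of $\e$, then $(g,g)$ is a supersolution of \eqref{eq:model}. Lemma~\ref{lem:mass}(i) gives $R^i_\e\ge\xi-a-Kt$, and so $\underline R^i(\cdot,0)\ge\xi-a$. Since $a$ and $\xi$ are arbitrary, (iii) follows.
\qed

\end{document}
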